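\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the flexibility of 2D Euler steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth steady solutions of the incompressible Euler equation on bounded simply connected planar domains. Elgindi and Huang proved that a nondegenerate Morse steady state with several critical points is a limit of smooth steady states whose vorticity is not a function of the stream function, and that Arnold's stability criterion can be kept in the process. We derive their theorem from one application of the implicit function theorem, in the space of continuous functions, to a semilinear equation with a cutoff. No transport operator has to be inverted, and the approximation holds with one more derivative. The same argument gives their flexibility result near the cellular flow.
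\end{abstract}

\section{Introduction}

The two-dimensional Euler equation has a very large set of equilibria, and much of what is known about its dynamics is organized around them. Their stability \cite{Arnold}, flexibility \cite{CS,CDG,CZEW,EH,EFR} and rigidity \cite{EHSX,EFN,HN} have been studied at length. This paper gives a short proof of a flexibility theorem of Elgindi and Huang \cite{EH}.

\subsection{Steady States, Semilinear Equations, and Stability}

As in \cite[Section 2]{EH}, let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary. We abbreviate $C^j(\bar\Omega)$ to $C^j$. A \emph{steady state} is a function $\psi\in C^3$, constant on $\partial\Omega$, whose velocity $u=\nabla^\perp\psi$ and vorticity $\omega=\Delta\psi$ satisfy
\begin{equation}\label{euler}
u\cdot\nabla\omega=0 .
\end{equation}
The usual source of examples is the semilinear equation
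\begin{equation}\label{semi}
\Delta\psi=F(\psi)\quad\text{in }\Omega .
\end{equation}
On an analytic domain, every non-radial analytic steady state solves \eqref{semi} for some $F$ \cite{EHSX}. The theorem of \cite{EH} says that this fails for smooth steady states, even for those that satisfy Arnold's stability criterion in the form
\begin{equation}\label{arnold}
\nabla\omega=M\nabla\psi,\qquad 0<c\le M\le C<\infty .
\end{equation}

\subsection{Main Results}

We use the customary meaning of \emph{Morse} for a function that is constant on the boundary: its critical points are nondegenerate and lie in the interior. Remark \ref{rem:boundary} covers the wider meaning.

\begin{theorem}\label{thm:main}
Let $k\ge4$, and let $\psi_0\in C^k$ be a Morse function that vanishes on $\partial\Omega$ and solves $\Delta\psi_0=F(\psi_0)$ for some $F$. Suppose that $\Delta-F'(\psi_0):H^2\cap H^1_0\to L^2$ is invertible.
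\begin{itemize}
\item If $\psi_0$ has at least two critical points in $\Omega$, then every $C^{\lfloor k/2\rfloor}$ neighborhood of $\psi_0$ contains a steady state $\tilde\psi\in C^\infty$ that solves no equation of the form $\Delta\tilde\psi=\tilde F(\tilde\psi)$ in $\Omega$.
\item If, in addition, $F'(\psi_0)>0$ on $\bar\Omega$, then $\tilde\psi$ can be taken to satisfy \eqref{arnold}, and it is linearly stable in the $L^2$ norm of the vorticity.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.4]{EH}, where $k\ge6$ and the neighborhood is taken in $C^{\lfloor k/2\rfloor-1}$. No regularity of $F$ is assumed. Lemma \ref{lem:F} shows that $F'(\psi_0)$ is defined and continuous.

\begin{remark}\label{rem:boundary}
Critical points on $\partial\Omega$ are not discussed in \cite{EH}. If nondegenerate ones are allowed, our proof applies unchanged unless $\psi_0$ is a \emph{dipole}, by which we mean that its only critical points in $\Omega$ are one local maximum and one local minimum. For dipoles the statement is false (Appendix \ref{app}). Thus, under either meaning of ``Morse'', the proof covers every case in which the theorem holds.
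\end{remark}

The method also gives the existence part of \cite[Theorem 1.7]{EH}.

\begin{theorem}[The cellular flow]\label{thm:cell}
On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ there are smooth Morse steady states $\psi_\epsilon$, tending to $\sin x\sin y$ in $C^\infty$ as $\epsilon\to0$, that solve no equation of the form \eqref{semi}. They are neither odd in $y$ nor even with respect to either diagonal.
\end{theorem}

\subsection{Discussion}

The only earlier proof of the theorem known to us is the original one. It works directly with the quasilinear equation \eqref{euler} and the ansatz $\psi_0+\epsilon\psi_1+\epsilon^2\psi_2$. It needs a right inverse of $\nabla^\perp\psi\cdot\nabla$ for the unknown $\psi$, H\"older estimates for the period of the streamlines, a regularity theorem of Nadirashvili, a preliminary flattening of $F$ at the critical values, and two Schauder fixed point arguments. None of these is used here.

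Our ingredients have the following sources. The plan of changing the vorticity on just one component of a level set is due to Elgindi and Huang. The device of joining two nonlinearities by a spatial cutoff, in a region where they agree along the solution, is due to Enciso, Fern\'andez and Ruiz \cite[Section 2, Step 1]{EFR}, who used a radial cutoff to construct compactly supported flows. Perturbing a nondegenerate solution of \eqref{semi} by the implicit function theorem is standard; see \cite{CS,CDG,CZEW}, and \cite[Section 3.2]{E} for a related statement near analytic Morse states. The linear stability computation is Arnold's. Our contribution is to show that the device of \cite{EFR} can replace the whole quasilinear analysis of \cite{EH}. We also prove two facts about $\psi_0$ and $F$ that are only asserted in \cite{EH}, and we identify the exceptional role of dipoles.

We do not revisit the other results of \cite{EH}, namely the examples on Neumann ovals, the long-time stability estimate, and the rigidity in the odd--odd class.

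\subsection{Main idea}

Suppose that a set $\{\psi_0>s\}$ falls into two pieces. We solve
\begin{equation}\label{key}
\Delta\psi=f(\psi)+\epsilon\,\chi(x)\,g(\psi),\qquad \psi|_{\partial\Omega}=0,
\end{equation}
where $f$ is a mollification of $F$ and $g$ is supported above the level $s$. The cutoff $\chi$ passes from $0$ to $1$ in the valley between the two pieces. If $\psi$ is uniformly close to $\psi_0$, then $g(\psi)$ vanishes in that valley. The equation is therefore autonomous near each point, so $\psi$ is steady. But its vorticity is $f(\psi)$ on one piece and $(f+\epsilon g)(\psi)$ on the other.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:cell} treats the cellular flow, and Appendix \ref{app} treats dipoles.

\section{Construction of steady states with no global semilinear equation}\label{sec:main}

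We begin with a statement that needs no Morse condition. Sublevel and superlevel sets are taken in $\bar\Omega$.

\begin{proposition}\label{prop:main}
Let $m\ge1$ and $F\in C^m_c(\mathbb R)$. Let $\psi_0\in C^2$ solve \eqref{semi} and vanish on $\partial\Omega$, and let $\Delta-F'(\psi_0)$ be injective on $H^2\cap H^1_0$. Suppose that
\begin{equation}\label{disc}
\{\psi_0>s\}\ \text{ or }\ \{\psi_0<s\}\ \text{ is disconnected for some } s\in\mathbb R .
\end{equation}
Then there are steady states $\psi_n\in C^\infty$, vanishing on $\partial\Omega$, such that
\begin{itemize}
\item[(1)] $\psi_n\to\psi_0$ in $C^{m+1}$;
\item[(2)] $\nabla\Delta\psi_n=M_n\nabla\psi_n$, where $M_n\in C^\infty$ and $M_n\to F'(\psi_0)$ uniformly;
\item[(3)] $\Delta\psi_n$ is not a function of $\psi_n$ in $\Omega$.
\end{itemize}
\end{proposition}

We use one fact from elliptic theory: the inverse of the Dirichlet Laplacian is a bounded map
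\begin{equation}\label{gain}
\Delta^{-1}:C^j\to C^{j+1}\cap H^2\cap H^1_0\qquad(j\ge0).
\end{equation}
Indeed, it maps $W^{j,p}$ to $W^{j+2,p}\cap W^{1,p}_0$ \cite[Theorems 9.15 and 9.19]{GT}, and $W^{j+2,p}\subset C^{j+1}$ for $p>2$. In particular, $\Delta^{-1}$ is compact on $C^0$.

\subsection{Proof of Proposition \ref{prop:main}}

\subsubsection{Choice of the cutoff}

After replacing $\psi_0$ and $F(t)$ by $-\psi_0$ and $-F(-t)$ if necessary, we have $\{\psi_0>s\}=U_0\cup U_1$ with $U_0,U_1$ disjoint, nonempty and open in $\bar\Omega$. Pick $p_i\in U_i\cap\Omega$ and $\delta>0$ such that $\psi_0(p_i)>s+4\delta$ for $i=0,1$. The sets
\[
K_i=\{\psi_0\ge s+\delta\}\setminus U_{1-i}
\]
are compact and disjoint, their union is $\{\psi_0\ge s+\delta\}$, and $p_i\in K_i$. Put $t_*=s+3\delta$ and choose
\[
\chi\in C^\infty\ \text{ with }\ \chi=i\text{ near }K_i,
\qquad
g\in C_c^\infty\big((s+2\delta,\infty)\big)\ \text{ with }\ g(t_*)=1 .
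\]
Every $\psi$ with $\|\psi-\psi_0\|_{C^0}<\delta$ satisfies
\begin{equation}\label{valley}
\psi(p_0),\psi(p_1)>t_*,\qquad \psi<s+2\delta\ \text{ outside }K_0\cup K_1 .
\end{equation}

\subsubsection{Solving the equation}\label{sec:solve}

Let $C_b^m(\mathbb R)$ be the Banach space of functions whose derivatives of order $0,\dots,m$ are bounded and continuous. Define
\[
\Phi:C^0\times C^1_b(\mathbb R)\times\mathbb R\to C^0,\qquad
\Phi(\psi,f,\epsilon)=\psi-\Delta^{-1}\big(f(\psi)+\epsilon\chi g(\psi)\big).
\]
This map is $C^1$, because the partial derivatives $v\mapsto f'(\psi)v$ and $h\mapsto h(\psi)$ of $(\psi,f)\mapsto f(\psi)$ depend continuously on $(\psi,f)$ in operator norm. It vanishes at $(\psi_0,F,0)$, where its derivative in $\psi$ is
\[
v\mapsto v-\Delta^{-1}\big(F'(\psi_0)v\big).
\]
This is a compact perturbation of the identity, and it is injective by hypothesis. It is therefore invertible.

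Let $F_n\in C^\infty_c(\mathbb R)$ be mollifications of $F$, so that $F_n\to F$ in $C^m_b(\mathbb R)$. For large $n$, the implicit function theorem gives $\psi_n\in C^0$ with
\begin{equation}\label{fixed}
\psi_n=\Delta^{-1}\big(F_n(\psi_n)+\tfrac1n\chi g(\psi_n)\big),\qquad \psi_n\to\psi_0\ \text{ in }C^0 .
\end{equation}
By \eqref{gain}, $\psi_n\in C^j$ implies $\psi_n\in C^{j+1}$, so $\psi_n\in C^\infty$. Likewise, suppose that $\psi_n\to\psi_0$ in $C^j$ for some $j\le m$. By the chain rule, the argument of $\Delta^{-1}$ in \eqref{fixed} tends to $F(\psi_0)$ in $C^j$, and hence $\psi_n\to\psi_0$ in $C^{j+1}$. This proves (1). From now on $n$ is so large that $\psi_n$ satisfies \eqref{valley}.

\subsubsection{The solution is steady}

The function $\nabla\chi$ vanishes on $K_0\cup K_1$, and $g(\psi_n)$ vanishes elsewhere by \eqref{valley}. Thus $g(\psi_n)\nabla\chi\equiv0$, and \eqref{fixed} gives
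\[
\nabla\Delta\psi_n=M_n\nabla\psi_n,\qquad M_n=F_n'(\psi_n)+\tfrac1n\chi g'(\psi_n).
\]
This proves both \eqref{euler} and (2).

\subsubsection{The vorticity takes two values on one level set}\label{sec:two}

Join $p_0$ to $p_1$ by a path in $\Omega$. Being connected, the path must leave $K_0\cup K_1$. By \eqref{valley}, it therefore has a first point $x_0$ and a last point $x_1$ at which $\psi_n=t_*$. Between $p_0$ and $x_0$ we have $\psi_n\ge t_*$, so this part of the path lies in $K_0\cup K_1$, and hence in $K_0$. In the same way $x_1\in K_1$. Consequently
\[
\psi_n(x_0)=\psi_n(x_1),\qquad \Delta\psi_n(x_0)=F_n(t_*),\qquad \Delta\psi_n(x_1)=F_n(t_*)+\tfrac1n .
\]
This proves (3) and the proposition. \qed

\begin{remark}
Property (3) holds on a $C^2$ neighborhood of $\psi_n$, as in \cite[Proposition 2.1]{EH}. Indeed, for $\psi$ near $\psi_n$ the argument of \S\ref{sec:two} gives $x_i\in K_i\cap\Omega$ with $\psi(x_i)=t_*$. As $\psi\to\psi_n$ in $C^2$, we have $\psi_n(x_i)\to t_*$, and so $\Delta\psi(x_1)-\Delta\psi(x_0)\to1/n$.
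\end{remark}

\subsection{Two consequences of the Morse condition}

We now check the hypotheses of Proposition \ref{prop:main}. In both lemmas, $\psi_0\in C^k$ with $k\ge4$ vanishes on $\partial\Omega$, and its critical points in $\bar\Omega$ are nondegenerate, hence finite in number. In view of Remark \ref{rem:boundary}, we allow them to lie on $\partial\Omega$.

\begin{lemma}\label{lem:top}
If $\psi_0$ has at least two critical points in $\Omega$, then \eqref{disc} holds or $\psi_0$ is a dipole. Every dipole has a critical point on $\partial\Omega$.
\end{lemma}

\begin{proof}
Suppose that $p,q\in\Omega$ are distinct local maxima with $\psi_0(p)\le\psi_0(q)$. Let $\Gamma$ be a small circle about $p$, and let $s=\max_\Gamma\psi_0<\psi_0(p)$. Then $\{\psi_0>s\}$ contains $p$ and $q$ but misses $\Gamma$, so it is disconnected. Two local minima are treated in the same way.

Suppose that $p\in\Omega$ is a saddle, and let $s=\psi_0(p)$. There are perpendicular segments $I_\pm$ centered at $p$ with $\pm(\psi_0-s)>0$ on $I_\pm\setminus\{p\}$. If both relatively open sets $\{\pm(\psi_0-s)>0\}$ were connected, we could join the endpoints of $I_\pm$ by paths inside them. This would give two loops $\gamma_\pm$ that meet only at $p$. The winding number of $\gamma_+$ would be constant on the connected set $\gamma_-\setminus\{p\}$, yet it jumps by one where $I_-$ crosses $I_+$. So \eqref{disc} holds.

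The only remaining case is a dipole. The indices of $\nabla\psi_0$ in $\Omega$ then add up to $2$. If $\nabla\psi_0$ had no zero on $\partial\Omega$, it would be a nonvanishing normal field along this simple closed curve, and the sum would be $1$.
\end{proof}

For the second lemma we recall Whitney's theorem \cite{W}: an even $C^{2m}$ function of $\sigma\in(-\eta,\eta)$ is a $C^m$ function of $\sigma^2\in[0,\eta^2)$.

\begin{lemma}\label{lem:F}
If $\Delta\psi_0=F(\psi_0)$ in $\Omega$, then $F$ agrees on $\psi_0(\Omega)$ with a function in $C_c^m(\mathbb R)$, where $m=\lfloor k/2\rfloor-1$.
\end{lemma}

\begin{proof}
Write $\psi_0(\bar\Omega)=[a,b]$. It suffices to show that $F$ is $C^m$ near each $t\in[a,b]$, in the one-sided sense at the endpoints.

If $a<t<b$, then $t=\psi_0(p)$ at a regular point $p\in\Omega$, because $\Omega$ remains connected when finitely many points are removed. On a short segment through $p$ parallel to $\nabla\psi_0(p)$, the function $\psi_0$ is a $C^k$ coordinate. Since $\Delta\psi_0\in C^{k-2}$, it follows that $F$ is $C^{k-2}$ near $t$. The same reasoning, along the inner normal, applies to an endpoint attained at a regular point of $\partial\Omega$.

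It remains to consider an endpoint, say $a$, attained at a critical point $p$. At a critical point on $\partial\Omega$ the tangential second derivative is zero, so the Hessian is indefinite and $\psi_0$ takes both signs nearby in $\Omega$. Hence $p\in\Omega$. For a unit vector $e$, Taylor's formula gives $\psi_0(p+re)=a+r^2h(r)$, with $h$ of class $C^{k-2}$ and $h(0)>0$. Thus $\sigma=r\sqrt{h(r)}$ is a $C^{k-2}$ coordinate near $r=0$, and
\[
F(a+\sigma^2)=(\Delta\psi_0)\big(p+r(\sigma)e\big)
\]
is an even $C^{k-2}$ function of $\sigma$. Since $k-2\ge2m$, Whitney's theorem applies.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}, and linear stability}

By Lemmas \ref{lem:top} and \ref{lem:F}, Proposition \ref{prop:main} applies with $m=\lfloor k/2\rfloor-1\ge1$. Taking $\tilde\psi=\psi_n$ with $n$ large proves the first part of the theorem. If $F'(\psi_0)>0$ on $\bar\Omega$, then $M=M_n$ is smooth and positive on $\bar\Omega$ for large $n$, which is \eqref{arnold}.

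Linear stability follows by Arnold's argument \cite{Arnold}. Let $u=\nabla^\perp\tilde\psi$. Taking the curl of $\nabla\Delta\tilde\psi=M\nabla\tilde\psi$ gives $u\cdot\nabla M=0$. For a vorticity perturbation $w$ with $\phi=\Delta^{-1}w$, the linearized equation $\partial_tw+u\cdot\nabla w+\nabla^\perp\phi\cdot\nabla\Delta\tilde\psi=0$ therefore becomes
\[
\partial_tw+u\cdot\nabla z=0,\qquad z=w-M\phi .
\]
Since $u$ is tangent to $\partial\Omega$, smooth solutions satisfy
\[
\frac{d}{dt}\int_\Omega\Big(|\nabla\phi|^2+\frac{w^2}{M}\Big)
=2\int_\Omega\frac zM\,\partial_tw
=-\int_\Omega\operatorname{div}\Big(\frac{z^2}{M}\,u\Big)=0 .
\]
The conserved quantity is comparable to $\|w\|_{L^2}^2$. Hence $\|w(t)\|_{L^2}\le C\|w(0)\|_{L^2}$ for all $t$, and this bound extends to $L^2$ data by density. \qed

\begin{remark}
If $\partial\Omega$ is only of class $C^k$, then \eqref{gain} holds for $j\le k-2$, which includes all $j\le m$. The same construction then gives $\tilde\psi\in C^\infty(\Omega)\cap C^{k-1}(\bar\Omega)$.
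\end{remark}

\section{Flexibility near the cellular flow}\label{sec:cell}

For $\psi_0=\sin x\sin y$, the operator $\Delta+2$ has a kernel. We handle it as in \cite[Section 3.1]{EH}, by imposing a symmetry and adding a free multiple of $\psi$ to the vorticity.

\begin{proof}[Proof of Theorem \ref{thm:cell}]
Let $V$ be the space of continuous functions on $\mathbb T^2$ that are odd in $x$ and invariant under $(x,y)\mapsto(\pi-x,\pi-y)$. Its elements have mean zero, $\Delta^{-1}$ acts compactly on it, and $V\cap\ker(\Delta+2)=\mathbb R\psi_0$. Let $V_0$ be the $L^2$-orthogonal complement of $\psi_0$ in $V$.

Choose a smooth odd $g$ with $g=0$ on $[-\frac12,\frac12]$ and $g(\frac34)=1$. Let $\chi$ be a smooth function of $\sin y$, equal to $0$ for $\sin y\le-\frac14$ and to $1$ for $\sin y\ge\frac14$. The map
\[
(\psi,\lambda,\epsilon)\mapsto\psi+\Delta^{-1}\big(\lambda\psi-\epsilon\chi g(\psi)\big)
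\]
is $C^1$ from $(\psi_0+V_0)\times\mathbb R\times\mathbb R$ to $V$, and it vanishes at $(\psi_0,2,0)$. Its derivative there in $(\psi,\lambda)$ is $(v,\mu)\mapsto(1+2\Delta^{-1})v-\frac\mu2\psi_0$. By the Fredholm alternative on $V_0$, this is an isomorphism from $V_0\times\mathbb R$ to $V$. We obtain solutions of
\[
\Delta\psi_\epsilon+\lambda_\epsilon\psi_\epsilon=\epsilon\chi g(\psi_\epsilon),\qquad(\psi_\epsilon,\lambda_\epsilon)\to(\psi_0,2).
\]
As in \S\ref{sec:solve}, they are smooth and converge in every $C^j(\mathbb T^2)$. Take $\epsilon\neq0$ so small that $\psi_\epsilon$ is Morse and $|\psi_\epsilon-\psi_0|<\frac14$. Then $g(\psi_\epsilon)=0$ wherever $|\sin y|\le\frac14$. Hence $g(\psi_\epsilon)\nabla\chi\equiv0$, and $\psi_\epsilon$ is steady.

Each of the four cells of $\{\psi_0\ne0\}$ contains a point where $\psi_\epsilon=\pm\frac34$, with the sign of $\psi_0$. In the two cells where $\sin y>0$, the function $(\Delta+\lambda_\epsilon)\psi_\epsilon$ equals $\pm\epsilon$ at these points. In the other two cells it vanishes identically. Comparing the level $\frac34$ in $(0,\pi)^2$ and in $(-\pi,0)^2$ rules out \eqref{semi}. Finally, each of the reflections $(x,y)\mapsto(x,-y)$, $(y,x)$, $(-y,-x)$ sends some cell with $\sin y>0$ to a cell with $\sin y<0$. So $\psi_\epsilon$ is neither even nor odd under any of them.
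\end{proof}

\appendix
\section{Facts about dipoles}\label{app}

Here we justify the negative statement in Remark \ref{rem:boundary}. It is not used in the proofs of Theorems \ref{thm:main} and \ref{thm:cell}. Dipoles are understood to vanish on $\partial\Omega$ and to have only nondegenerate critical points in $\bar\Omega$.

\begin{proposition}\label{prop:rigid}
Every steady state $\psi$ that is sufficiently close in $C^2$ to a dipole $\psi_0$ solves $\Delta\psi=\tilde F(\psi)$ in $\Omega$ for some $\tilde F$.
\end{proposition}

\begin{proof}
Subtracting a small constant, we may assume that $\psi=0$ on $\partial\Omega$. The boundary critical points of $\psi_0$ exist by Lemma \ref{lem:top}. They are simple zeros of the normal derivative along $\partial\Omega$, so they persist for $\psi$ as critical points on $\partial\Omega$. The two interior extrema also persist. Moreover, $\nabla\psi$ is injective near each critical point of $\psi_0$ and nonzero elsewhere. Thus being a dipole is a $C^2$-open condition among functions vanishing on $\partial\Omega$, and $\psi$ is a dipole. It takes both signs near a boundary critical point, so its interior critical points $p_\pm$ are its positive global maximum and its negative global minimum.

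Let $0<t<\psi(p_+)$. Then $\{\psi=t\}$ is a disjoint union of Jordan curves in $\Omega$, each of which encloses a local extremum. The set $\{\psi<0\}$ is connected, since each of its components contains a local minimum, and it accumulates at $\partial\Omega$. It therefore lies outside these curves, so each curve encloses $p_+$ and not $p_-$. Two such curves would be nested, with a third extremum between them. Hence $\{\psi=t\}$ is a single streamline, on which $\Delta\psi$ has a constant value $\tilde F(t)$. Negative levels are treated in the same way, and the extreme levels are single points. Finally, any $x\in\Omega$ with $\psi(x)=0$ is a regular point, so $\Delta\psi(x)=\lim_{t\downarrow0}\tilde F(t)$, which does not depend on $x$.
\end{proof}

\begin{proposition}
On some ellipse there is a smooth dipole $\psi_0$ that solves \eqref{semi} with $F$ a polynomial and with $\Delta-F'(\psi_0)$ invertible.
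\end{proposition}

\begin{proof}
Let $j$ be the first positive zero of the Bessel function $J_1$. On the unit disk, $\phi_0=J_1(jr)\cos\theta$ is a dipole. Together with its rotation by $\pi/2$, it spans the Dirichlet eigenspace of $-\Delta$ with eigenvalue $j^2$. The operator $-\beta\partial_x^2-\partial_y^2$ preserves parity in $x$ and in $y$, so both eigenfunctions continue smoothly to $\beta$ near $1$. The derivatives of their eigenvalues at $\beta=1$ are $\|\partial_x\phi_0\|_{L^2}^2/\|\phi_0\|_{L^2}^2$ and $\|\partial_y\phi_0\|_{L^2}^2/\|\phi_0\|_{L^2}^2$. These differ, because
\[
\partial_x\phi_0=\tfrac j2\big(J_0(jr)-J_2(jr)\cos2\theta\big),\qquad
\partial_y\phi_0=-\tfrac j2J_2(jr)\sin2\theta .
\]
Rescaling $x$, and using the openness shown in the proof of Proposition \ref{prop:rigid}, we find an ellipse on which $-\Delta$ has a simple eigenvalue $\lambda$, say the $l$-th, whose eigenfunction $\phi$ is a dipole.

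As in Section \ref{sec:cell}, the implicit function theorem gives solutions of the Dirichlet problem
\[
\Delta\psi_\epsilon=\epsilon\psi_\epsilon^3-\lambda_\epsilon\psi_\epsilon,
\]
with $\psi_\epsilon-\phi\perp\phi$ and $(\psi_\epsilon,\lambda_\epsilon)\to(\phi,\lambda)$ in $C^\infty\times\mathbb R$. For small $\epsilon>0$, the function $\psi_\epsilon$ is a dipole. The operators $A_\tau=-\Delta-\lambda_\epsilon+\tau\epsilon\psi_\epsilon^2$, $1\le\tau\le3$, are small bounded perturbations of $-\Delta-\lambda$. Their $l$-th eigenvalue is therefore simple, and it is the only one that can vanish. It vanishes at $\tau=1$, since $A_1\psi_\epsilon=0$. Its derivative in $\tau$ is $\epsilon\int\psi_\epsilon^2e_\tau^2$, where $e_\tau$ is the normalized eigenfunction, and this is positive because $\psi_\epsilon\ne0$ almost everywhere. Hence $A_3$ is invertible. Take $\psi_0=\psi_\epsilon$ and $F(t)=\epsilon t^3-\lambda_\epsilon t$, so that $\Delta-F'(\psi_0)=-A_3$.
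\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, Conditions for nonlinear stability of steady plane curvilinear flows of an ideal fluid, \emph{Dokl. Akad. Nauk SSSR} 162 (1965), 975--978.

\bibitem{CS} A. Choffrut and V. \v{S}ver\'ak, Local structure of the set of steady-state solutions to the 2D incompressible Euler equations, \emph{Geom. Funct. Anal.} 22 (2012), 136--201.

\bibitem{CDG} P. Constantin, T.~D. Drivas and D. Ginsberg, Flexibility and rigidity in steady fluid motion, \emph{Comm. Math. Phys.} 385 (2021), 521--563.

\bibitem{CZEW} M. Coti Zelati, T.~M. Elgindi and K. Widmayer, Stationary structures near the Kolmogorov and Poiseuille flows in the 2D Euler equations, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~12.

\bibitem{E} T.~M. Elgindi, Dynamics of ideal fluid flows, arXiv:2511.16254.

\bibitem{EH} T.~M. Elgindi and Y. Huang, On the flexibility of 2D Euler steady states, arXiv:2604.12962.

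\bibitem{EHSX} T.~M. Elgindi, Y. Huang, A. Said and C. Xie, A classification theorem for steady Euler flows, \emph{Duke Math. J.}, to appear.

\bibitem{EFN} A. Enciso, A.~J. Fern\'andez and M. Nualart, Isolated yet highly unstable 2D Euler equilibria, arXiv:2611.09444.

\bibitem{EFR} A. Enciso, A.~J. Fern\'andez and D. Ruiz, Smooth nonradial stationary Euler flows on the plane with compact support, arXiv:2406.04414.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HN} F. Hamel and N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 590--608.

\bibitem{W} H. Whitney, Differentiable even functions, \emph{Duke Math. J.} 10 (1943), 159--160.

\end{thebibliography}
\end{document}
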